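\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calV}{\mathcal V}
\newcommand{\G}{\mathsf G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Indifference prices without power options]{Scaling Limits for Path-Dependent Indifference Prices without Power Options}
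\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study exponential utility indifference prices of path-dependent options in the multidimensional Bachelier model with $n$ trading dates and risk aversion $n\ell$. Cohen and Dolinsky obtained a volatility control problem in the limit after adding cheap power options to the market, and asked whether this assumption is needed. We show that it is, and we find the limit when only the underlying assets are traded. For Lipschitz payoffs that are regular under changes of time, the limit is a control problem over martingales with jumps, in which a jump is charged by its squared size. For convex Lipschitz payoffs the original formula remains true. For general Lipschitz payoffs the prices need not converge. These results rest on a non-asymptotic estimate, valid for all Lipschitz payoffs, with error $O((\log n/n)^{1/3})$. The exponent $1/3$ in this estimate is optimal.

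\medskip
\noindent{\bf AMS Classification:} 91G10, 60G44, 93E20

\noindent{\bf Keywords:} Utility indifference, discrete hedging, specific relative entropy, martingales with jumps, convergence rate
\end{abstract}

\maketitle

\section{Introduction}

An investor who rebalances at finitely many dates keeps part of the risk of an option, even if the underlying model is complete. This residual risk shrinks as trading becomes more frequent. It remains visible in the exponential utility indifference price if the risk aversion grows in proportion to the number of dates. We determine the behavior of the price in this regime for path-dependent European claims in the Bachelier model.

Limits that balance a small friction against a large risk aversion were obtained by Barles and Soner \cite{BS} for transaction costs and by Bank and Dolinsky \cite{BD} for delayed information. For discrete trading the basic result is due to Cohen and Dolinsky \cite{CD}. For one asset and a nonnegative Lipschitz payoff, they showed that the limit is a volatility control problem. Its penalty has the form of Gantert's specific relative entropy \cite{Ga}; see also \cite{BB,BCHLV}. Their investor can also buy, in each period, an option paying the cube of the absolute price increment, at a price $h(n)$ with
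\begin{equation}\label{eq:h}
n^{3/2}h(n)\to\infty,\qquad nh(n)\to0 .
\end{equation}
They left open whether the second condition can be dropped. The market without these options corresponds to $h(n)=\infty$.

Dolinsky and Zhang \cite{DZ} removed the options, in any dimension, for vanilla payoffs that are bounded, lower semicontinuous, and satisfy a gradient and a Hessian bound outside a ball. Their proof uses a classical solution of the Bellman equation, and they leave unbounded payoffs such as calls for future work. In \cite{DZ2} they treat path-dependent payoffs in trinomial models, where increments are bounded and the martingale measures are tight. The plain delta hedge is analyzed under the same scaling in \cite{D26}. To our knowledge, the path-dependent Bachelier problem without power options has remained open.

We show that the answer to the question in \cite{CD} is negative, and we identify the correct limit. A price move of size $z$ within one period has probability roughly $e^{-n|z|^2/2}$, which is not negligible for an investor with risk aversion $n\ell$. Jumps therefore survive in the limiting problem, at cost $|z|^2/(2\ell)$. Theorem \ref{thm:limit} proves this for a class of payoffs containing all Lipschitz functions of the terminal value, time averages, running extrema and maximal drawdown. It also shows that the formula of \cite{CD} holds without power options for every convex Lipschitz payoff, and with a rate for every Lipschitz vanilla or Asian payoff. Theorem \ref{thm:rate} approximates the price of an arbitrary Lipschitz payoff. Theorem \ref{thm:ex} shows that jumps can strictly raise the price, that the limit can fail to exist, and that the condition $nh(n)\to0$ cannot be weakened.

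The proofs are probabilistic. For the upper bound we embed each step of the optimal dual martingale in a continuous martingale, using Bass's construction \cite{Ba} with Knothe's triangular map \cite{Kn}. The change of variables used by Talagrand \cite{Ta}, followed by Jensen's inequality, shows that the embedding does not increase the penalty. This bound has no error term, and it replaces the strong invariance principle of \cite{D12} used in \cite{CD}.

For the lower bound we must follow an arbitrary martingale by a discrete one of nearly the same cost. We draw its small increments out of a Gaussian reservoir, by the conditioning step of the Kalman filter, and refill the reservoir with fresh noise at each trading date. The refills form the Gaussian part of the discrete martingale. Finally, we pass to the limit by changes of time. The use of reparametrized paths to obtain compactness follows an idea familiar from Skorokhod's $M_1$ topology and from \cite{Ku}.

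Section \ref{sec:2} states the results. Section \ref{sec:3} gives the dual representation and basic facts about the control problems. Sections \ref{sec:4}, \ref{sec:5} and \ref{sec:6} prove Theorems \ref{thm:rate}, \ref{thm:limit} and \ref{thm:ex}, respectively.

\section{The market and the main results}\label{sec:2}

Let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\calF,\PP)$, with augmented filtration $(\calF^W_t)$. The interest rate is zero and the asset prices are
\[
X_t=W_t+\mu t,\qquad t\in[0,1],
\]
where $\mu\in\R^d$. General parameters are covered by Remark \ref{rem:scale}. Put $t_k=k/n$. A strategy $\gamma=(\gamma_k)_{k<n}$ consists of $\calF^W_{t_k}$-measurable vectors $\gamma_k$, and its gain is $V^\gamma=\sum_{k<n}\gamma_k\cdot(X_{t_{k+1}}-X_{t_k})$.

Let $\calC\subset\calD$ be the spaces of continuous and of c\`adl\`ag paths $[0,1]\to\R^d$, both with the uniform norm $\|\cdot\|$. Write $p^nx$ for the linear interpolation of $(x_{t_k})_{k\le n}$. A payoff is a function $f:\calC\to\R$ with a finite Lipschitz constant $L$. We set $f^n=f\circ p^n$ and regard it also as a function on $\calD$, or of the $n+1$ sampled values. Fix $\ell>0$. The certainty equivalent and the indifference price are
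\[
c_n(f)=\frac1{n\ell}\log\inf_\gamma\E\big[e^{n\ell(f^n(X)-V^\gamma)}\big],\qquad \pi_n(f)=c_n(f)-c_n(0).
\]
We will see that $c_n(f)=\pi_n(f)-|\mu|^2/(2n\ell)$, so we state the results for $\pi_n$.

For a positive semidefinite matrix $a$ let $g(a)=\tr a-\log\det a-d\in[0,\infty]$. Let $\calM$ be the class of square integrable c\`adl\`ag martingales $M$ with $M_0=0$, on any filtered space satisfying the usual conditions, whose continuous martingale part has covariation $\langle M^c\rangle=\int_0^\cdot\nu^M_tdt$. Define the penalty
\[
J(M)=\frac12\E\Big[\int_0^1g(\nu^M_t)\,dt+\sum_{0<t\le1}|\Delta M_t|^2\Big].
\]
Let $\calV$ be the set of bounded, positive semidefinite, $(\calF^W_t)$-predictable processes, and put $X^{(\nu)}=\int_0^\cdot\sqrt{\nu_t}\,dW_t$. The limit found in \cite{CD} is
\[
\Pi(f)=\sup_{\nu\in\calV}\E\Big[f(X^{(\nu)})-\frac1{2\ell}\int_0^1g(\nu_t)\,dt\Big].
\]

To allow jumps we must evaluate $f$ on discontinuous paths. Let $\calK$ be the set of continuous nondecreasing maps of $[0,1]$ onto itself. We call $f$ \emph{time-regular} if $f(x\circ\kappa_m)$ converges whenever $x\in\calC$ and the sequence $\kappa_m\in\calK$ converges Lebesgue-a.e. (its limit may be discontinuous). The terminal value, the extrema of a coordinate and its maximal drawdown are time-regular, because they are invariant under $\calK$. So is $\int_0^1\psi(t,x_t)dt$ for Lipschitz $\psi$, by dominated convergence. A Lipschitz function of finitely many time-regular payoffs is time-regular.

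Lemma \ref{lem:reg} shows that for time-regular $f$ the limit $\bar f(x)=\lim_nf^n(x)$ exists for every $x\in\calD$. We then set
\[
\Pi^*(f)=\sup_{M\in\calM}\Big\{\E[\bar f(M)]-\frac1\ell J(M)\Big\}.
\]
Throughout, $n\ge2$ and $\eps_n=(\log n/n)^{1/3}$.

\begin{thm}\label{thm:limit}
Let $f:\calC\to\R$ be Lipschitz.
\begin{enumerate}[(i)]
\item If $f$ is time-regular, then $\lim_n\pi_n(f)=\Pi^*(f)$.
\item If $f$ is convex, then $\lim_n\pi_n(f)=\Pi(f)$.
\item If $f$ is Lipschitz for the norm $|x_1|+(\int_0^1|x_t|^2dt)^{1/2}$, then $\pi_n(f)=\Pi(f)+O(\eps_n)$.
\end{enumerate}
\end{thm}

The main step is the following estimate, which needs no assumption beyond the Lipschitz property.

\begin{thm}\label{thm:rate}
There is a constant $C=C(d,L,\ell)$ such that, for every $L$-Lipschitz $f$ and every $n$,
\begin{equation}\label{eq:rate}
\sup_{M\in\calM}\Big\{\E[f^n(M)]-\frac1\ell J(M)\Big\}-C\eps_n\le\pi_n(f)\le\Pi(f^n).
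\end{equation}
The supremum on the left equals $\Pi(f^n)$. The exponent $1/3$ is optimal: for $d=1$ and every $\beta>1/3$ there are payoffs $F_n=F_n\circ p^n$ with a common Lipschitz constant such that $\liminf_nn^\beta(\Pi(F_n)-\pi_n(F_n))>0$.
\end{thm}

\begin{thm}\label{thm:ex}
Let $d=1$. Each of the following holds for some Lipschitz payoff $f:\calC\to[0,1]$.
\begin{enumerate}[(i)]
\item $f$ is time-regular and $\lim_n\pi_n(f)>\Pi(f)$ for all $\ell\ge400$.
\item The sequence $\pi_n(f)$ does not converge for any $\ell\ge400$.
\item Suppose that at each $t_k$ the investor can also buy the claim $|X_{t_{k+1}}-X_{t_k}|^3$ at a given price $h(n)$, where $n^{3/2}h(n)\to\infty$ and $\limsup_nnh(n)>0$. Then, for all large $\ell$, the upper limit of the indifference prices of $f^n(X)$ exceeds $\Pi(f)$.
\end{enumerate}
\end{thm}

Thus, given the first condition in \eqref{eq:h}, the second is necessary for the theorem of \cite{CD}. Three remarks complete the picture.

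\begin{rem}\label{rem:scale}
The model $X_0+\sigma W_t+\mu t$ on $[0,T]$, with $\sigma$ invertible, reduces to ours on replacing $f$ by $x\mapsto f(X_0+\sigma\sqrt T\,x_{\cdot/T})$. In the original variables the term $J(M)/\ell$ becomes
\[
\frac1{2\ell T}\E\Big[\int_0^Tg\big(\sigma^{-1}\nu^M_t\sigma^{-\top}\big)dt+\sum_{0<t\le T}|\sigma^{-1}\Delta M_t|^2\Big].
\]
\end{rem}

\begin{rem}
Theorem \ref{thm:limit}(iii) includes the calls left open in \cite{DZ}. It also extends the limit theorem of that paper to every bounded lower semicontinuous vanilla payoff $\varphi(x_1)$. For the lower bound, approximate $\varphi$ from below by Lipschitz functions. For the upper bound, let $\hat\varphi$ be the sum of $|\cdot|^2/(2\ell)$ and the concave envelope of $\varphi-|\cdot|^2/(2\ell)$. Then $\hat\varphi\ge\varphi$ is bounded and semiconcave, hence Lipschitz, and \cite[Lemma 3.2]{DZ} states that $\Pi(\hat\varphi)=\Pi(\varphi)$. That lemma uses integrable controls, which give the same value as bounded ones by Lemma \ref{lem:weak} and monotone convergence.
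\end{rem}

\begin{rem}
Optimality in Theorem \ref{thm:rate} concerns the estimate that is uniform over payoffs. A fixed payoff may have a better rate, and we do not know whether the logarithm is needed. The Black--Scholes conjecture of \cite{CD} is not treated here.
\end{rem}

\section{A dual representation and the control problems}\label{sec:3}

Fix $n$, and put $\lambda=n\ell$ and $\G=\calN(0,I/n)$. Let $H$ denote relative entropy. Set $v_n=f^n$ and, for $x=(x_0,\dots,x_k)$,
\[
v_k(x)=\min_{\gamma\in\R^d}\frac1\lambda\log\int e^{\lambda(v_{k+1}(x,x_k+z)-\gamma\cdot z)}\G(dz).
\]
By induction, $v_k$ is $L$-Lipschitz for the norm $\max_i|x_i|$. The expression being minimized is jointly continuous, and it is strictly convex and coercive in $\gamma$. Its minimizer $\hat\gamma_k(x)$ is therefore unique and continuous in $x$. By the first order condition, the probability measure
\[
q_k(x,dz)=e^{\lambda(v_{k+1}(x,x_k+z)-\hat\gamma_k(x)\cdot z-v_k(x))}\G(dz)
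\]
is centered. Integrating the logarithm of its density gives
\begin{equation}\label{eq:dual}
v_k(x)=\int v_{k+1}(x,x_k+z)\,q_k(x,dz)-\frac1\lambda H(q_k(x)|\G).
\end{equation}

\begin{prop}\label{prop:dual}
We have $\pi_n(f)=v_0(0)$ and $c_n(f)=v_0(0)-|\mu|^2/(2\lambda)$. Moreover, let $(Y_k)_{k\le n}$ be a square integrable martingale for a filtration $(\calG_k)$, with $Y_0=0$ and
\[
Y_k-Y_{k-1}=w_k+\sqrt{A_k/n}\,\zeta_k .
\]
Assume that $A_k$ is positive definite and that $\zeta_k\sim\calN(0,I)$ is independent of $\calG_{k-1}\vee\sigma(w_k,A_k)$. Then
\begin{equation}\label{eq:weakdual}
\pi_n(f)\ge\E[f^n(Y)]-\frac1{2\ell}\sum_{k=1}^n\E\Big[|w_k|^2+\frac{g(A_k)}n\Big].
\end{equation}
\end{prop}

\begin{proof}
An increment of $X$ has law $e^{\mu\cdot z-|\mu|^2/(2n)}\G(dz)$. Hence, evaluating $v_k$ and $v_{k+1}$ along the sampled path, we have for every strategy
\[
\E\big[e^{\lambda(v_{k+1}-\gamma_k\cdot(X_{t_{k+1}}-X_{t_k}))}\,\big|\,\calF^W_{t_k}\big]\ge e^{\lambda v_k-|\mu|^2/(2n)},
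\]
with equality for $\gamma_k=\hat\gamma_k+\mu/\lambda$. Backward iteration gives the formula for $c_n(f)$. For $f=0$ all $v_k$ vanish, so $\pi_n(f)=v_0(0)$.

For the second claim, apply the Gibbs inequality $\log\int e^ud\G\ge\int u\,dq-H(q|\G)$ with $q=\calN(w_k,A_k/n)$. Here $H(q|\G)=\frac12(n|w_k|^2+g(A_k))$. Along the path of $Y$ we obtain
\[
v_{k-1}\ge\E\big[v_k-\hat\gamma_{k-1}\cdot(Y_k-Y_{k-1})\,\big|\,\calG_{k-1},w_k,A_k\big]-\frac1{2\ell}\Big(|w_k|^2+\frac{g(A_k)}n\Big).
\]
Conditioning on $\calG_{k-1}$ removes the trading term. Take expectations and sum over $k$.
\end{proof}

We turn to the control problems. Since $g(a)\ge\frac12\tr a-d$,
\begin{equation}\label{eq:coerc}
\E|M_1|^2\le4J(M)+2d,\qquad M\in\calM .
\end{equation}
By Doob's inequality, an $L$-Lipschitz functional $F$ satisfies $|\E F(M)-F(0)|\le2L(\E|M_1|^2)^{1/2}$. Comparing with $M=W$, we may therefore restrict every supremum of $\E F(M)-J(M)/\ell$ below to martingales with
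\begin{equation}\label{eq:C0}
\E|M_1|^2\le C_0,\qquad C_0=C_0(d,L,\ell).
\end{equation}

We will also use a standard approximation. Let $b$ be predictable and positive semidefinite, with $\E\int_0^1g(b_t)dt<\infty$. Define $b^N=I$ on $[0,1/N]$ and $b^N=N\int_{(j-1)/N}^{j/N}b_sds$ on $(j/N,(j+1)/N]$ for $1\le j<N$. Then
\begin{equation}\label{eq:simple}
\E\int_0^1g(b^N_t)dt\le\E\int_0^1g(b_t)dt,\qquad\lim_{N\to\infty}\E\int_0^1\big|\sqrt{b^N_t}-\sqrt{b_t}\big|^2dt=0 .
\end{equation}
The first relation follows from Jensen's inequality, $g\ge0$ and $g(I)=0$. The second follows from $b^N\to b$ in $L^1(dt\otimes\PP)$ and the $\frac12$-H\"older continuity of the matrix square root.

\begin{lem}\label{lem:weak}
For Lipschitz $f$, $\Pi(f)$ is the supremum of $\E[f(M)]-J(M)/\ell$ over all continuous $M\in\calM$.
\end{lem}

\begin{proof}
This is the usual randomization argument. Let $M$ be continuous with $J(M)<\infty$. Then $\nu=\nu^M$ is invertible a.e., and $M=\int\sqrt\nu\,dB$ for the Brownian motion $B=\int\nu^{-1/2}dM$. Replacing $\nu$ by $I$ where $|\nu|>R$ does not increase $J$, and the resulting martingales converge to $M$ in $L^2(\Omega;\calC)$ as $R\to\infty$. By \eqref{eq:simple}, we may thus assume that on each $(j/N,(j+1)/N]$ the process $\nu$ equals a bounded $\calF_{j/N}$-measurable matrix $\nu_j$.

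The increments of $B$ after $j/N$ are independent of $\calF_{j/N}$. By successive sampling from conditional laws, the joint law of $B$ and $(\nu_j)$ is realized by $W$ and bounded measurable functions $\phi_j(W_{[0,j/N]},U_0,\dots,U_j)$, where the $U_j$ are independent uniform variables, independent of $W$. Each fixed value of $(U_j)$ gives a control in $\calV$. Integrating over these values yields $\E[f(M)]-J(M)/\ell\le\Pi(f)$. The reverse inequality is clear.
\end{proof}

\section{Proof of Theorem \ref{thm:rate}}\label{sec:4}

We prove the two inequalities in \eqref{eq:rate} and then the optimality of the exponent.

\subsection{Upper bound}
The next lemma compares the entropy of a single step with the penalty $J$.

\begin{lem}\label{lem:bass}
Let $q$ be a centered probability measure whose log-density with respect to $\calN(0,I)$ is Lipschitz. Let $\Psi$ be the Knothe map from $\calN(0,I)$ to $q$. Then $M_t=\E[\Psi(W_1)|\calF^W_t]$ satisfies $J(M)\le H(q|\calN(0,I))$.
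\end{lem}

\begin{proof}
Let $\Phi$ be the standard normal distribution function. By definition, $\Psi_i(z_1,\dots,z_i)$ is the $\Phi(z_i)$-quantile of the $i$th coordinate under $q$, given that the earlier coordinates equal $\Psi_1,\dots,\Psi_{i-1}$. All the conditional densities are positive and continuous. Hence $\Psi_i$ is $C^1$ in $z_i$, with $\partial_i\Psi_i>0$. Writing $q$ and $\phi$ for the Lebesgue densities of $q$ and $\calN(0,I)$, we have $q(\Psi(z))\prod_i\partial_i\Psi_i(z)=\phi(z)$. Since $M_1=\Psi(W_1)$ has law $q$,
\begin{equation}\label{eq:ent}
H(q|\calN(0,I))=\frac12\big(\E|M_1|^2-d\big)-\E\sum_i\log\partial_i\Psi_i(W_1).
\end{equation}

The function $m(t,y)=\E\Psi(y+W_{1-t})$ is smooth for $0<t<1$, and $dM_t=\alpha_tdW_t$ with $\alpha_t=\nabla m(t,W_t)$. The matrix $\alpha_t$ is lower triangular, because $m_i$ depends only on $t,y_1,\dots,y_i$. Gaussian integration by parts in the $i$th variable, justified by Tonelli's theorem since $\partial_i\Psi_i>0$, gives
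\[
\alpha^{ii}_t=\E[\partial_i\Psi_i(W_1)|\calF^W_t],\qquad\E[\partial_i\Psi_i(W_1)]=\E[\Psi_i(W_1)W^i_1]<\infty .
\]
So each logarithm in \eqref{eq:ent} has an integrable positive part. Their sum is integrable, hence so is each of them. Jensen's inequality gives $\E\log\alpha^{ii}_t\ge\E\log\partial_i\Psi_i(W_1)$. As $\nu^M=\alpha\alpha^\top$,
\[
J(M)=\frac12\big(\E|M_1|^2-d\big)-\sum_i\int_0^1\E\log\alpha^{ii}_t\,dt\le H(q|\calN(0,I)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the second inequality in \eqref{eq:rate}]
Lemma \ref{lem:bass} applies to the image of $q_k(x)$ under $z\mapsto\sqrt n\,z$. The corresponding Knothe map $\Psi^{k,x}(z)$ is jointly measurable in $(x,z)$, by its definition.

Put $s^2=\int|z|^2q_k(x,dz)$ and $H_k(x)=H(q_k(x)|\G)$. Jensen's inequality gives $v_k(x)\ge\int v_{k+1}(x,x_k+z)\G(dz)$, so \eqref{eq:dual} yields $H_k(x)\le\lambda L(s+\sqrt{d/n})$. Lemma \ref{lem:bass} and \eqref{eq:coerc} yield $ns^2\le4H_k(x)+2d$. Thus $s$ and $H_k(x)$ are bounded uniformly in $x$.

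Define $Y_0=0$ and
\[
Y_{k+1}=Y_k+n^{-1/2}\Psi^{k,(Y_0,\dots,Y_k)}\big(\sqrt n(W_{t_{k+1}}-W_{t_k})\big),\qquad M_t=\E[Y_n|\calF^W_t].
\]
Then $M\in\calM$ is continuous and $M_{t_k}=Y_k$. Apply Lemma \ref{lem:bass} on each period, conditionally on the past. Brownian scaling gives $J(M)\le\frac1n\sum_k\E H_k(Y_0,\dots,Y_k)$. By \eqref{eq:dual} and Lemma \ref{lem:weak},
\[
\pi_n(f)=\E[f^n(M)]-\frac1{n\ell}\sum_k\E H_k(Y_0,\dots,Y_k)\le\E[f^n(M)]-\frac1\ell J(M)\le\Pi(f^n).\qedhere
\]
\end{proof}

\subsection{Lower bound}

\begin{lem}\label{lem:res}
There is a constant $C_d$ such that, for all $M\in\calM$ and $K\ge1$,
\[
\pi_n(f)\ge\E[f^n(M)]-\frac{J(M)}\ell-\frac{\E|M_1|^2}{2\ell K}-C_dL\sqrt{\frac{K\log n}n}.
\]
\end{lem}

\begin{proof}
We may assume that $J(M)<\infty$, so that $\nu=\nu^M$ is invertible a.e. We split off a part of $M$ with bounded volatility, simulate it from a reservoir, and then apply Proposition \ref{prop:dual}.

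\emph{Step 1: Decomposition.} Obtain $b$ from $\nu$ by replacing each eigenvalue with its minimum with $K$. Enlarge the space by an independent Brownian motion $W'$ and set
\[
B=\int\sqrt b\,\nu^{-1}dM^c+\int(I-b\nu^{-1})^{1/2}dW',\qquad R=M-\int\sqrt b\,dB .
\]
Since $b$ and $\nu$ commute, $\langle B\rangle_t=tI$ and $d\langle M,B\rangle=\sqrt b\,dt$. So $B$ is a Brownian motion, $\langle R,B\rangle=0$, and $\E|R_1|^2=\E|M_1|^2-\E\int_0^1\tr b_t\,dt$. Using $\log\det\nu-\log\det b\le\tr\nu/K$, we get
\begin{equation}\label{eq:split}
\E|R_1|^2+\E\int_0^1g(b_t)dt\le2J(M)+\frac{\E|M_1|^2}K .
\end{equation}

Let $N=nm$ with $m\in\mathbb N$. By \eqref{eq:simple}, $M^N=\int\sqrt{b^N}dB+R$ satisfies $\E\|M^N-M\|\to0$ as $m\to\infty$. Let $b_j$ be the value of $b^N$ on $((j-1)/N,j/N]$, and let $b_{N+1}=I$. Then $b_j$ is $\calF_{(j-1)/N}$-measurable and $0<b_j\le KI$. Put
\[
u_j=\sqrt{b_j}\,(B_{j/N}-B_{(j-1)/N}),\qquad r_j=R_{j/N}-R_{(j-1)/N}.
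\]
Denote the history by $\Xi_j=(b_1,u_1,r_1,\dots,b_j,u_j,r_j,b_{j+1})$, so that $\Xi_0=b_1=I$. Then
\begin{equation}\label{eq:skeleton}
\text{Law}(u_j|\Xi_{j-1})=\calN(0,b_j/N),\qquad\E[r_j|\Xi_{j-1},u_j]=0 .
\end{equation}
To see the second relation, write a bounded function of $B_{j/N}-B_{(j-1)/N}$ as a constant plus a stochastic integral against $B$ over this interval. Since $\langle R,B\rangle=0$, its product with $r_j$ has conditional mean zero given $\calF_{(j-1)/N}$.

\emph{Step 2: The reservoir.} On a new space we build a copy of $(\Xi_j)$, with the same notation, together with vectors $Z_j$ such that
\begin{equation}\label{eq:inv}
\text{Law}(Z_j|\Xi_j)=\calN(0,\Sigma_j),\qquad\Sigma_j=\frac{2K}nI-\frac1N\sum_{m\lfloor j/m\rfloor<i\le j}b_i .
\end{equation}
Start with $Z_0\sim\calN(0,\Sigma_0)$. Suppose that the construction is complete up to $j-1$. The matrix $\Sigma_j'=\Sigma_{j-1}-b_j/N$ is a function of $\Xi_{j-1}$ and is at least $(K/n)I$. Perform the following operations, each with fresh independent randomness.
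\begin{enumerate}[(a)]
\item View $\calN(0,\Sigma_{j-1})$ as the law of a sum of independent vectors with laws $\calN(0,b_j/N)$ and $\calN(0,\Sigma'_j)$. Draw $u_j$ from the conditional law of the first summand, given that the sum is $Z_{j-1}$. Put $Z_j'=Z_{j-1}-u_j$.
\item Draw $(r_j,b_{j+1})$ from its conditional law given $(\Xi_{j-1},u_j)$, as computed on the original space.
\item If $m$ does not divide $j$, put $Z_j=Z_j'$. If $j=km$, draw $\zeta_k\sim\calN(0,I)$ and put
\[
A_k=\frac1m\sum_{(k-1)m<i\le km}b_i,\qquad Z_j=Z_j'+\sqrt{A_k/n}\,\zeta_k .
\]
\end{enumerate}
By (a) and the induction hypothesis, given $\Xi_{j-1}$ the vectors $u_j$ and $Z_j'$ are independent, with laws $\calN(0,b_j/N)$ and $\calN(0,\Sigma'_j)$. By \eqref{eq:skeleton} and (b), $\Xi_j$ has its original law. The draw in (b) uses only $(\Xi_{j-1},u_j)$, so $Z_j'$ still has law $\calN(0,\Sigma'_j)$ given $\Xi_j$. Now (c) gives \eqref{eq:inv}.

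\emph{Step 3: The discrete martingale.} Define
\[
Y_k=\sum_{j\le km}(u_j+r_j)+Z_{km}-Z_0,\qquad w_k=\sum_{(k-1)m<j\le km}r_j .
\]
The vectors $u_j$ cancel against the withdrawals from the reservoir, so $Y_k-Y_{k-1}=w_k+\sqrt{A_k/n}\,\zeta_k$. Let $\calG_k$ be generated by everything drawn up to the end of stage $km$. By (b) and \eqref{eq:skeleton}, each $r_j$ is centered given everything drawn before it. Each $\zeta_k$ is independent of everything drawn before it. Hence $Y$ satisfies the assumptions of Proposition \ref{prop:dual}. By orthogonality of the $r_j$, convexity of $g$ and \eqref{eq:simple},
\[
\sum_k\E|w_k|^2=\E|R_1|^2,\qquad\frac1n\sum_k\E g(A_k)\le\E\int_0^1g(b_t)dt .
\]

The sequence $(\sum_{j\le km}(u_j+r_j))_{k\le n}$ has the law of $(M^N_{t_k})_{k\le n}$. By \eqref{eq:inv}, each of the $n+1$ vectors $Z_{km}$ has law $\calN(0,(2K/n)I)$. The Gaussian maximal inequality, which requires no independence, gives
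\[
\E[f^n(Y)]\ge\E[f^n(M^N)]-2L\,\E\max_{k\le n}|Z_{km}|\ge\E[f^n(M^N)]-C_dL\sqrt{K\log n/n}.
\]
Insert these estimates and \eqref{eq:split} in \eqref{eq:weakdual}, and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of the first inequality in \eqref{eq:rate}]
Restrict the supremum by \eqref{eq:C0} and take $K=1/\eps_n$ in Lemma \ref{lem:res}.
\end{proof}

Now apply \eqref{eq:rate} with $nm$ trading periods to the payoff $f^n$. Since $f^n\circ p^{nm}=f^n$, letting $m\to\infty$ gives
\begin{equation}\label{eq:grid}
\sup_{M\in\calM}\Big\{\E[f^n(M)]-\frac1\ell J(M)\Big\}=\Pi(f^n).
\end{equation}

\subsection{Optimality of the exponent}
Let $d=1$. It suffices to consider $\beta\in(1/3,1)$. By Proposition \ref{prop:dual} we may take $\mu=0$, so that $\pi_n=c_n$. Put $m=\lceil n^{1-\beta}\rceil$, $\tau=m/n$, $K=n^{1/3}$, $\theta=1-1/K$, and
\[
F_n(x)=\frac\theta{2\ell}(x_\tau^2\wedge1)-D(x),\qquad D(x)=\max_{k\le m}\dist(x_{t_k},\tau\mathbb Z).
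\]
This payoff is $(1+1/\ell)$-Lipschitz and $F_n=F_n\circ p^n$.

Use the strategy $\gamma_k=(\theta/\ell)X_{t_k}\one_{\{k<m\}}$. Expanding $X_\tau^2$ gives
\[
n\ell(F_n(X)-V^\gamma)\le\frac{\theta n}2\sum_{k<m}(X_{t_{k+1}}-X_{t_k})^2-n\ell D(X).
\]
Hence $e^{n\ell\pi_n(F_n)}\le K^{m/2}\,\E'[e^{-n\ell D}]$, where under $\PP'$ the first $m$ increments are independent with law $\calN(0,K/n)$. We have $\tau/\sqrt{K/n}\to0$. So the $\PP'$-probability that a step ends within $\tau/8$ of $\tau\mathbb Z$ tends to $1/4$, uniformly in its starting point. For large $n$ it follows that $\E'[e^{-n\ell D}]\le2^{-m}+e^{-\ell m/8}$. Therefore, for some $c=c(\ell)>0$ and all large $n$,
\begin{equation}\label{eq:sharp}
\pi_n(F_n)\le\frac{\tau\log K}{2\ell}-c\tau .
\end{equation}

Next, let $M$ have $\nu^M=K$ on $[0,\tau]$ and $\nu^M=1$ afterwards. At each of $t_1,\dots,t_m$, let it make a centered jump to one of the two neighboring points of $\tau\mathbb Z$. Then $D(M)=0$ and $Q:=\E\sum|\Delta M|^2\le m\tau^2$. By Hoeffding's lemma, $M_\tau$ is sub-Gaussian with variance proxy $K\tau+m\tau^2=O(n^{1/3-\beta})$. Hence $\E[M_\tau^2\wedge1]=K\tau+Q-o(\tau)$, and \eqref{eq:grid} gives
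\[
\Pi(F_n)\ge\frac{\theta(K\tau+Q)-\tau g(K)-Q}{2\ell}-o(\tau)=\frac{\tau\log K-Q/K}{2\ell}-o(\tau).
\]
Finally, $Q/K\le\tau\,O(n^{2/3-2\beta})=o(\tau)$. Comparing with \eqref{eq:sharp}, we obtain $\Pi(F_n)-\pi_n(F_n)\ge c\tau/2$ for large $n$. This completes the proof of Theorem \ref{thm:rate}.\qed

\section{Proof of Theorem \ref{thm:limit}}\label{sec:5}

We begin with the extension $\bar f$. Write $(s^nx)_t=x_{\lfloor nt\rfloor/n}$ for the piecewise constant interpolation.

\begin{lem}\label{lem:reg}
Let $f$ be $L$-Lipschitz and time-regular. Then $\bar f=\lim_nf^n$ exists on $\calD$, is $L$-Lipschitz, and extends $f$. Moreover, $\E|f^n(M)-\bar f(s^nM)|\to0$ uniformly over $M\in\calM$ satisfying \eqref{eq:C0}.
\end{lem}

\begin{proof}
A step path $x$ with $r\ge1$ jumps can be written as $x=y\circ\iota$. Here $r\iota_t$ counts the jumps up to time $t$, and $y\in\calC$ is the polygon that takes the successive values of $x$ at the times $i/r$. If no interval $(t_{k-1},t_k]$ contains two jumps, then $p^nx=y\circ p^n\iota$. Since $p^n\iota\in\calK$ and $p^n\iota\to\iota$ a.e., $f^n(x)$ converges. Step paths are uniformly dense in $\calD$, the functions $f^n$ are $L$-Lipschitz, and $p^nx\to x$ for $x\in\calC$. This proves the first claim.

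Let $S_{n,r}$ be the set of step paths bounded by $r$ that have at most $r$ jumps, all on the grid. We claim that $\omega_n(r)=\sup_{S_{n,r}}|f^n-\bar f|\to0$ for each $r$. Otherwise, along a subsequence, there are $x^n\in S_{n,r}$ and multiples $N(n)$ of $n$ for which $|f^n(x^n)-f^{N(n)}(x^n)|$ stays away from zero. Write $x^n=y^n\circ\iota^n$. Passing to a further subsequence, we may assume that the number of jumps is constant, that $y^n\to y$ uniformly, and, by Helly's theorem, that $\iota^n\to\iota$ pointwise. By monotonicity, both $p^n\iota^n$ and $p^{N(n)}\iota^n$ converge to $\iota$ at its continuity points. Time-regularity, applied to the two sequences interlaced, gives $f(y\circ p^n\iota^n)-f(y\circ p^{N(n)}\iota^n)\to0$. Since $f$ is Lipschitz, this is a contradiction.

Fix $\delta>0$. Let $M^\delta$ be the step process that starts at $0$ and is reset to $M_{t_k}$ whenever $M_{t_k}$ is at distance at least $\delta$ from its current value. Then $\|M^\delta-s^nM\|\le\delta$. By orthogonality of martingale increments between stopping times, the mean number of jumps of $M^\delta$ is at most $C_0/\delta^2$. Hence $\PP(M^\delta\notin S_{n,r})\le C_0/(r\delta^2)+C_0/r^2$. Since $|f^n(x)-\bar f(x)|\le2L\|x\|$, the Cauchy--Schwarz and Doob inequalities give
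\[
\E|f^n(M)-\bar f(s^nM)|\le2L\delta+\omega_n(r)+4LC_0\Big(\frac1{r\delta^2}+\frac1{r^2}\Big)^{1/2}.
\]
Let $n\to\infty$, then $r\to\infty$, then $\delta\to0$.
\end{proof}

\subsection{Upper bound}
The next lemma says that it is cheap to alter the clock on a small set of times.

\begin{lem}\label{lem:clock}
Let $M\in\calM$ be continuous and satisfy \eqref{eq:C0}. Let $(\rho_t)_{t\in[0,1]}$ be a nondecreasing right-continuous family of stopping times with $\rho_0=0$ and $\rho_1=1$. Assume that its paths consist of finitely many linear pieces and jump only on the grid. Let $U=\{t:\rho'_t\ne1\}$, and suppose that its expected length is at most $\eta\in(0,1]$. Then there is $\tilde M\in\calM$, continuous if $\rho$ is, such that
\[
\E\|\tilde M-M\circ\rho\|\le2\sqrt{d\eta},\qquad J(\tilde M)\le J(M)+\frac\eta2\Big(C_0+d\log\frac1\eta\Big).
\]
\end{lem}

\begin{proof}
Take an independent Brownian motion $W'$ and put $\tilde M=M\circ\rho+\int\one_U\,dW'$, using left derivatives in the definition of $U$. By optional sampling, $\tilde M$ is a martingale in the time-changed filtration enlarged by $W'$. Write $\nu=\nu^M$. Then $\nu^{\tilde M}$ equals $\nu_\rho$ off $U$ and $I+\rho'\nu_\rho$ on $U$.

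The set $S=[0,1]\setminus\rho(U^c)$ has the same length as $U$. Since $M\circ\rho$ and $M$ have the same terminal value,
\[
\E\Big[\int_U\rho'_t\tr\nu_{\rho_t}\,dt+\sum_t|\Delta\tilde M_t|^2\Big]=\E\int_S\tr\nu_t\,dt .
\]
As $g(I+a)\le\tr a$, we obtain $2J(\tilde M)\le\E[\int_{S^c}g(\nu_t)dt+\int_S\tr\nu_t\,dt]$. The inequality $1+\log y\le\log(1/\eta)+\eta y$ gives $\tr a\le g(a)+d\log(1/\eta)+\eta\tr a$, and the bound on $J(\tilde M)$ follows. The other bound is Doob's inequality.
\end{proof}

By Theorem \ref{thm:rate}, it is enough to bound $\E[f^n(M)]-J(M)/\ell$ uniformly over continuous $M\in\calM$ satisfying \eqref{eq:C0}. For such $M$ and $\delta>0$, let
\[
\tau_k=\inf\{t\ge t_{k-1}:|M_t-M_{t_{k-1}}|\ge\delta\}\wedge t_k .
\]
Doob's inequality on each period gives $\sum_k\PP(\tau_k<t_k)\le C_0/\delta^2$.

\begin{proof}[Proof of the upper bound in (i)]
We stop the martingale when it has moved by $\delta$ and make the rest of the move in one jump. That is, let $\rho_t=t\wedge\tau_k$ on $[t_{k-1},t_k)$ and $\rho_1=1$. Then $\|M\circ\rho-s^nM\|\le\delta$. For large $n$, Lemma \ref{lem:clock} applies with $\eta=C_0/(n\delta^2)$. Together with Lemma \ref{lem:reg}, it gives
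\[
\E[f^n(M)]-\frac{J(M)}\ell\le\E[\bar f(\tilde M)]-\frac{J(\tilde M)}\ell+L\delta+o(1)\le\Pi^*(f)+L\delta+o(1),
\]
uniformly in $M$. Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of the upper bound in (ii)]
We approximate $p^nM$ by an average of continuous time changes of $M$. Fix $m\ge2$ and put $a=1/(nm)$. Let $\tau_1'=0$, and let $\tau_k'=\tau_k\wedge(t_k-a)$ for $k\ge2$. The windows
\[
I_{k,j}=[t_k-(j+1)a,\,t_k-ja],\qquad j=0,\dots,m-1,
\]
tile the $k$th period. For each $j$ define a continuous time change $\rho^j$ as follows. It is $0$ before $I_{1,j}$ and $1$ after $I_{n,j}$. On $I_{k,j}$ it runs linearly from $\tau'_k$ to $t_k$. Between $I_{k-1,j}$ and $I_{k,j}$ it equals $(t+ja)\wedge\tau_k'$. Each $\rho^j_t$ is a stopping time; on $I_{k,j}$ this holds because it is $\calF_{\tau'_k}$-measurable and at least $\tau'_k$. For large $n$, Lemma \ref{lem:clock} applies to $\rho^j$ with
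\[
\eta=\frac1m+\frac1n+\frac{C_0}{n\delta^2}.
\]

Let $t\in I_{k,i}$. The value $M_{\rho^j_t}$ is within $\delta$ of $M_{t_k}$ for the $m-1-i$ indices $j>i$. It is within $\delta$ of $M_{t_{k-1}}$ for the $i$ indices $j<i$. The weight of $M_{t_k}$ in $(p^nM)_t$ lies between $(m-1-i)/m$ and $(m-i)/m$. Therefore
\[
\Big\|p^nM-\frac1m\sum_{j=0}^{m-1}M\circ\rho^j\Big\|\le\delta+\frac{2\|M\|}m .
\]
By the convexity of $f$ and Lemmas \ref{lem:clock} and \ref{lem:weak},
\[
\E[f^n(M)]-\frac{J(M)}\ell\le\Pi(f)+L\Big(\delta+\frac{4\sqrt{C_0}}m+2\sqrt{d\eta}\Big)+\frac\eta{2\ell}\Big(C_0+d\log\frac1\eta\Big).
\]
Let $n\to\infty$, and then $m\to\infty$ and $\delta\to0$.
\end{proof}

\subsection{Lower bound and the rate}
Fix $M\in\calM$. By \eqref{eq:rate}, $\pi_n(f)\ge\E[f^n(M)]-J(M)/\ell-C\eps_n$. Also $|f^n(M)|\le|f(0)|+L\|M\|$. We have $f^n(M)\to\bar f(M)$ if $f$ is time-regular, and $f^n(M)\to f(M)$ if $M$ is continuous. Dominated convergence gives the lower bounds in (i) and (ii).

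For (iii), observe that $\E|M_t-(p^nM)_t|^2\le\E|M_{t_k}-M_{t_{k-1}}|^2$ for $t\in[t_{k-1},t_k]$. Under \eqref{eq:C0} this gives $\E\int_0^1|M_t-(p^nM)_t|^2dt\le C_0/n$. Since $(p^nM)_1=M_1$, we get $\Pi(f^n)=\Pi(f)+O(n^{-1/2})$. Theorem \ref{thm:rate} now yields (iii).\qed

\section{Proof of Theorem \ref{thm:ex}}\label{sec:6}

Let $\xi$ be a symmetric random sign independent of $W$. We use $\E\|W\|\le2$ and $g(y^2)\le2\log(1/y)$ for $0<y\le1$.

\begin{proof}[Proof of (i)]
Consider a capped straddle whose payoff is reduced if the price visits both sides of zero:
\[
f_1(x)=\Big(|x_1|\wedge1-2\min\big\{\max_tx_t^+,\ \max_tx_t^-\big\}\Big)^+ .
\]
It is $3$-Lipschitz and invariant under $\calK$. We claim that
\begin{equation}\label{eq:23}
\E[f_1(M)]\le2/3\quad\text{for every continuous martingale $M$ with $M_0=0$.}
\end{equation}
If $|M|$ never reaches $1/2$, then $f_1(M)\le1/2$. Otherwise, by symmetry, suppose that $M$ reaches $1/2$ before $-1/2$. Let $y$ be its value at the next visit to $\{-1/2,1\}$, or at time $1$ if there is no such visit. If $y<0$, then $f_1(M)=0$. If $y\ge0$, then $f_1(M)\le y$. So $f_1(M)\le y^+\le(2y+1)/3$. By optional sampling the conditional mean of $y$ is $1/2$. This proves \eqref{eq:23}, and hence $\Pi(f_1)\le2/3$.

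Now take $M=W/\ell+\xi\one_{[1/2,1]}$. We have $\bar f_1(\xi\one_{[1/2,1]})=1$ and $J(M)\le\log\ell+1/2$. By Theorem \ref{thm:limit}(i), for $\ell\ge400$,
\[
\lim_n\pi_n(f_1)=\Pi^*(f_1)\ge1-\frac{7+\log\ell}\ell>\frac23 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)]
Take the $4$-Lipschitz payoff
\[
f_2(x)=\big(1-\big||x_{1/2}|-1\big|-|x_1-2x_{1/2}|\big)^+ .
\]
For odd $n$, the path $p^n(2\xi\one_{[1/2,1]})$ equals $\xi$ at time $1/2$ and $2\xi$ at time $1$. Using $M=W/\ell+2\xi\one_{[1/2,1]}$ in \eqref{eq:rate}, we get
\[
\liminf_{n\text{ odd}}\pi_n(f_2)\ge1-\frac{10+\log\ell}\ell .
\]

For even $n$ we have $f_2^n=f_2$, so $\pi_n(f_2)\le\Pi(f_2)$. Given $M\in\calM$, let $D=\operatorname{sgn}(M_{1/2})(M_1-M_{1/2})$, with $\operatorname{sgn}0=1$. Then $\E D=0$, $\E D^2\le\E M_1^2$, and $f_2(M)\le D^+\wedge1$. Put $p=1-\E[D^+\wedge1]>0$. Since $\PP(D<0)\le p$,
\[
1-p\le\E D^+=\E D^-\le(p\,\E M_1^2)^{1/2}.
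\]
Hence $\E M_1^2\ge1/p-2$, and \eqref{eq:coerc} gives $J(M)\ge1/(4p)-1$. Thus
\[
\E[f_2(M)]-\frac{J(M)}\ell\le1-p-\frac1{4p\ell}+\frac1\ell\le1-\frac1{\sqrt\ell}+\frac1\ell .
\]
For $\ell\ge400$ we have $\sqrt\ell>11+\log\ell$. So the upper limit along even $n$ is strictly below the lower limit along odd $n$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $c_n^h$ be the certainty equivalent in the market with power options. We use the duality of \cite[Section 3]{CD}. For nonnegative Lipschitz $f$ it gives
\begin{equation}\label{eq:CD}
c^h_n(f)\ge\E_\Q[f^n(X)]-\frac{H(\Q|\PP)}{n\ell}
\end{equation}
whenever $\Q\sim\PP$ has finite entropy, $(X_{t_k})$ is a $\Q$-martingale for $(\calF^W_{t_k})$, and $\E_\Q[|X_{t_{k+1}}-X_{t_k}|^3|\calF^W_{t_k}]\le h(n)$ for all $k$. Since $c_n^h(0)\le0$, the same lower bound holds for the indifference price.

Choose $a\in(0,1]$ with $9a^3<\limsup_nnh(n)$, and let $f(x)=f_1(x/a)$. By \eqref{eq:23}, $\Pi(f)\le2/3$. Let $\ell\ge1$. Define $Y_0=0$ and
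\[
Y_k-Y_{k-1}=w_k+\frac a{\ell\sqrt n}\zeta_k ,
\]
where the $\zeta_k$ are independent standard normal variables, independent of $(w_k)$. As long as all earlier $w_i$ vanish, let $w_k=\pm a$ with probability $1/n$ each and $w_k=0$ otherwise. After the first nonzero value let $w_k=0$.

Then $Y$ is a martingale. The conditional third absolute moments of its increments are at most $4a^3(2/n+2n^{-3/2})$, which is below $h(n)$ for infinitely many $n$. The law of $Y$ is equivalent to that of $(X_{t_k})$. Define $\Q$ by taking the ratio of these two laws, evaluated at the sampled path, as its density. The Brownian bridges between grid points remain independent of the sampled path, so $\Q$ satisfies the martingale and moment conditions for these $n$. By the chain rule and the convexity of entropy,
\[
H(\Q|\PP)\le\frac n2\big(a^2+g(a^2/\ell^2)\big)+\frac{\mu^2}2 .
\]
Some $w_k$ is nonzero with probability at least $1-e^{-2}$, so $\E[f^n(Y)]\ge1-e^{-2}-6/\ell$. Hence \eqref{eq:CD} gives
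\[
\limsup_nc^h_n(f)\ge1-e^{-2}-\frac{7+\log(\ell/a)}\ell ,
\]
which exceeds $2/3$ for all large $\ell$.
\end{proof}

\end{document}
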